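\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\PD}{\mathcal{P}(\Delta)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\beps}{\bm{\varepsilon}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\rank}{rank}

\title[Short proofs for learning polytopes]{Short proofs for learning polytopes with fixed facet directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

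\begin{document}

\begin{abstract}
Dostert and Jochemko proved that least squares recovers a polytope in the deformation cone of a simplicial fan from noisy values of its support function, almost surely and at an explicit rate. We give a short proof of this theorem, with its original constants. All eigenvalue estimates are replaced by the triangle inequality, applied near the facet direction in which the error is largest. The argument gives a smaller error bound under a weaker assumption on the directions. We also shorten the proof of the matching criterion for uniqueness of the reconstruction.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of geometric tomography is to recover a convex body $P\subset\R^d$ from finitely many measurements of its support function $h_P(\bu)=\max_{\bx\in P}\langle\bx,\bu\rangle$. The data are directions $\bu^{(i)}$ and values
\[
y^{(i)}=h_P(\bu^{(i)})+\varepsilon^{(i)},\qquad i=1,\ldots,m,
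\]
corrupted by noise $\varepsilon^{(i)}$. A least-squares estimate is a body $Q$ that minimizes $\sum_i(h_Q(\bu^{(i)})-y^{(i)})^2$ within a prescribed class.

Dostert and Jochemko~\cite{DJ} take this class to be the deformation cone $\PD$ of a simplicial polytopal fan $\Delta$ with $n$ rays. They observe that the estimate then solves a convex quadratic program with an $m\times n$ design matrix $A_U$, and they characterize its generic uniqueness by matchings. Their analysis culminates in a convergence theorem~\cite[Theorem~4.2]{DJ}. If enough directions lie near each ray of $\Delta$ and the noise is Gaussian, then the estimate is unique, it converges to $P$ almost surely, and its Hausdorff error obeys an explicit bound of order $1/\sqrt m$. The purpose of this article is a simpler proof of that theorem.

\subsubsection*{Main contributions}
The proof in~\cite{DJ} bounds the smallest eigenvalue of $A_U^{\mathsf T}A_U$ by splitting the design matrix twice and applying the inequalities of Weyl and Hoffman--Wielandt. It then bounds the largest eigenvalue in order to compare the constrained and unconstrained estimates. Convergence is derived from a law of large numbers, and the rate from a separate variance computation.

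Our proof (Section~\ref{sec:convergence}) needs none of these steps. The error $f=h_{\hat P}-h_P$ is linear on each cone of $\Delta$. Consider the unit facet normal at which $|f|$ is largest. The other normals cannot cancel this value nearby, so $|f|$ is large at every sampled direction close to that normal. Hence the Hausdorff error is controlled by the error at the sampled directions (Lemma~\ref{lem:max}). The latter is controlled by $n$ Gaussian variables, because $\hat P$ fits the data at least as well as $P$ does. The resulting tail bound (Proposition~\ref{prop:tail}) gives both the rate and the almost sure convergence.

We also prove the two structural theorems of~\cite{DJ}, so that no result of that paper is assumed. For the quadratic program (Theorem~\ref{thm:qp}) the original argument is already immediate, and we follow it. For the matching criterion (Theorem~\ref{thm:matching}) we keep the determinant argument but dispense with Hall's theorem, the ray-facet incidence graph and an auxiliary polyhedral complex.

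\subsubsection*{Related work}
Least-squares reconstruction from support functions goes back to Prince and Willsky~\cite{PW}, and its convergence was established by Gardner, Kiderlen and Milanfar~\cite{GKM}. Guntuboyina~\cite{Gun} obtained minimax rates, and Soh and Chandrasekaran~\cite{SC} studied finitely parametrized classes. Functions that are linear on the cones of a fixed fan also appear in work of Brandenburg and Jochemko~\cite{BJ} on classification and of Unser~\cite{Unser} on approximation. The only earlier proof of the convergence theorem that we know of is the one in~\cite{DJ}, whose setting and notation we adopt.

Our tools are classical. Inspecting the largest coordinate is the standard argument for diagonally dominant matrices; see Varah~\cite{Varah}. The comparison of residuals in Proposition~\ref{prop:tail} is the textbook analysis of regression with fixed design~\cite[Chapter~2]{RH}. The use of sampling inequalities to bound least-squares errors is surveyed in~\cite{KU}. The link between determinants and matchings is taken from Edmonds~\cite{Edmonds}, as it is in~\cite{DJ}. Our contribution is the observation that, in the maximum norm, these tools give the full convergence theorem directly.

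\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:structure} contains the two structural theorems. The convergence theorem is proved in Section~\ref{sec:convergence}, which does not depend on Section~\ref{subsec:uniqueness}. Section~\ref{sec:remarks} records what else the proof gives.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Cones and fans}
We refer to~\cite{Schneider,Ziegler} for basic convex and polyhedral geometry. Throughout, $\Delta$ is a \textbf{simplicial polytopal fan}, that is, the normal fan of a simple $d$-dimensional polytope in $\R^d$. Its ray generators $\bv_1,\ldots,\bv_n$ positively span $\R^d$, so $n\geq d+1$.

Every $\bu\in\R^d$ has a unique expansion $\bu=\sum_j[\bu]_j\bv_j$ that uses only the generators of the smallest cone of $\Delta$ containing $\bu$. The vector $[\bu]\in\R^n$ is nonnegative and has at most $d$ nonzero entries. The map $\bu\mapsto[\bu]$ is linear on each cone, and hence continuous. Put
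\[
c^\Delta=\max_{\bu\in\Sph}\max_j\,[\bu]_j,\quad
R=\max_j\|\bv_j\|,\quad
\bw_j=\frac{\bv_j}{\|\bv_j\|},\quad
a_j(\bu)=\|\bv_j\|\,[\bu]_j.
\]
On the unit sphere we have $a_j\leq c^\Delta R$. Since $a_j(\bw_j)=1$, it follows that $c^\Delta R\geq1$.

Let $\PL(\Delta)$ be the vector space of functions $\R^d\to\R$ that are linear on each cone of $\Delta$. Its elements are the functions $f_{\bh}(\bu)=\langle[\bu],\bh\rangle$ with $\bh\in\R^n$, and $f_{\bh}(\bv_j)=h_j$. In terms of the unit normals, every $f\in\PL(\Delta)$ satisfies
\begin{equation}\label{eq:interpolation}
f(\bu)=\sum_{j=1}^n a_j(\bu)f(\bw_j).
\end{equation}

A polytope is determined by its support function, and the \textbf{Hausdorff distance} of two polytopes is $d_H(P,Q)=\max_{\Sph}|h_P-h_Q|$.

\subsection{The deformation cone}
The \textbf{deformation cone} $\PD$ is the set of polytopes $P$ whose normal fan coarsens $\Delta$, or equivalently, for which $h_P\in\PL(\Delta)$. In that case $h_P=f_{\bh}$ for the \textbf{support vector} $\bh=(h_P(\bv_j))_{j=1}^n$, and we identify $P$ with $\bh$. The next fact is well known~\cite{McMullen}; we include a proof for completeness.

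\begin{lemma}\label{lem:cone}
The set $\PD\subseteq\R^n$ is a polyhedral cone with non-empty interior.
\end{lemma}

\begin{proof}
On a maximal cone $\sigma$ we have $f_{\bh}=\langle\bx_\sigma,\cdot\,\rangle$, where $\bx_\sigma$ depends linearly on $\bh$. We claim that $\PD$ is cut out by the inequalities $\langle\bx_\sigma,\bv_j\rangle\leq h_j$ for all $\sigma$ and all $\bv_j\notin\sigma$. If $f_{\bh}=h_P$, then $\bx_\sigma$ is a vertex of $P$ and the inequalities hold. Conversely, they imply $\langle\bx_\sigma,\cdot\,\rangle\leq f_{\bh}$ everywhere, with equality on $\sigma$, so $f_{\bh}$ is the support function of the convex hull of the points $\bx_\sigma$. For a polytope with normal fan exactly $\Delta$ all the inequalities are strict, which gives an interior point.
\end{proof}

\section{Structural results}\label{sec:structure}

\subsection{Geometry of the solution set}
Let $U\in\R^{m\times d}$ have rows $\bu^{(i)}$, let $A_U\in\R^{m\times n}$ have rows $[\bu^{(i)}]$, and let $\by=(y^{(i)})_{i=1}^m$. For $f=f_{\bh}\in\PL(\Delta)$, the vector of sampled values is
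\begin{equation}\label{eq:samples}
f(U):=\big(f(\bu^{(i)})\big)_{i=1}^m=A_U\bh.
\end{equation}
The \textbf{least-squares estimate} $\hat P^\Delta(U,\by)$ is the set of all $Q\in\PD$ that minimize $\|h_Q(U)-\by\|$. If it has exactly one element, we call it \textbf{unique} and identify it with that element.

\begin{theorem}[{\cite[Theorem~3.1]{DJ}}]\label{thm:qp}
The cone $A_U\PD$ has a unique point $\hat\by$ nearest to $\by$, and
\[
\hat P^\Delta(U,\by)=\argmin_{\bh\in\PD}\|A_U\bh-\by\|=\{\bh\in\PD: A_U\bh=\hat\by\}.
\]
This set is a non-empty polyhedron.
\end{theorem}

\begin{proof}
The first equality is~\eqref{eq:samples}. By Lemma~\ref{lem:cone}, $A_U\PD$ is a polyhedral cone, hence closed and convex, so $\hat\by$ exists and is unique. The minimizers are its preimages in $\PD$, which form a non-empty affine section of a polyhedral cone.
\end{proof}

In particular, if $\rank A_U=n$, then the estimate is unique for every $\by$. It is then continuous in $\by$, because the nearest point map is.

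\subsection{Uniqueness}\label{subsec:uniqueness}
Let $\mathcal U$ be the set of $U\in\R^{m\times d}$ for which the estimate is unique for every $\by\in\R^m$. Let $G_U$ be the bipartite graph on the rows and columns of $A_U$ whose edges are the positions of the nonzero entries.

\begin{theorem}[{\cite[Theorem~3.7]{DJ}}]\label{thm:matching}
If $m\geq n$, then $\mathcal U$ has non-empty interior. For every $m$ and all $U$ outside a set of Lebesgue measure zero, $U\in\mathcal U$ if and only if $G_U$ has a matching with $n$ edges.
\end{theorem}

\begin{proof}
If $\ker A_U\neq0$, take $\bh\in\inte\PD$ and $\by=A_U\bh$. Adding a small nonzero kernel vector to $\bh$ gives a second minimizer. Thus $\mathcal U=\{U:\rank A_U=n\}$. This set is open, since $A_U$ is continuous in $U$. For $m\geq n$ it contains every $U$ with first rows $\bv_1,\ldots,\bv_n$, since $A_U$ then contains an identity matrix.

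Up to a null set, $\R^{m\times d}$ is the union of the finitely many sets $\inte\sigma_1\times\cdots\times\inte\sigma_m$ with $\sigma_i\in\Delta$ maximal. On each of them $G_U$ is constant, and the $md$ nonzero entries of $A_U$ form a system of linear coordinates. The nonzero terms in the Leibniz expansion of an $n\times n$ minor of $A_U$ are distinct monomials in these coordinates, one for each matching of the $n$ columns to the chosen rows. If $G_U$ has no matching with $n$ edges, then all these minors vanish. Otherwise one of them is a nonzero polynomial, and so vanishes only on a null set.
\end{proof}

\section{Convergence}\label{sec:convergence}

Fix $P\in\PD$ and directions $\bu^{(1)},\bu^{(2)},\ldots\in\Sph$. Let $y^{(i)}=h_P(\bu^{(i)})+\varepsilon^{(i)}$, where the $\varepsilon^{(i)}$ are independent centered Gaussian variables. Their variances may differ, but are at most some $\gamma>0$. Write $\hat P_m=\hat P^\Delta(U,\by)$ for the estimate from the first $m$ data points. As in~\cite{DJ}, closeness to the $j$-th ray is measured by the sets
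\[
C_t(j)=\{\bx\in\R^d: |a_j(\bx)-1|\leq t\text{ and }a_l(\bx)\leq t\text{ for all }l\neq j\}.
\]
Repeated directions are counted with multiplicity.

\begin{theorem}[{\cite[Theorem~4.2]{DJ}}]\label{thm:convergence}
Let $0\leq t<1/2$, $\delta>0$ and $N\geq1$, and put $\rho=2.5nt+\delta$. Suppose that for all $m\geq N$ each of the sets $C_t(1),\ldots,C_t(n)$ contains at least $m\rho$ of the first $m$ directions. Then $\hat P_m$ is unique for $m\geq N$, and $d_H(\hat P_m,P)\to0$ almost surely. Furthermore, for $m\geq N$ and $0<\eta<1$,
\begin{equation}\label{eq:rate}
\mathbb P\left(d_H(\hat P_m,P)\geq\frac1{\sqrt m}\,\frac{n(c^\Delta)^2}{\kappa}\sqrt{2d\gamma\lambda\log\frac{2n}{\eta}}\right)\leq\eta,
\end{equation}
where
\[
\kappa=\frac{\delta^{3/2}}{R^3},\qquad
\lambda=(c^\Delta)^2-\left((c^\Delta)^2-\frac{t^2}{\min_j\|\bv_j\|^2}\right)(n-1)\rho.
\]
\end{theorem}

The proof rests on the following deterministic inequality.

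\begin{lemma}\label{lem:max}
Let $0\leq t<1/d$, and suppose that each $C_t(j)$ contains at least $k>0$ of the first $m$ directions. Then every $f\in\PL(\Delta)$ satisfies
\[
\max_{\Sph}|f|\leq\frac{d\,c^\Delta R}{(1-dt)\sqrt k}\,\|f(U)\|.
\]
\end{lemma}

\begin{proof}
Choose $j$ such that $M=|f(\bw_j)|$ is maximal. By~\eqref{eq:interpolation}, $|f|\leq d\,c^\Delta RM$ on $\Sph$. If $\bu\in C_t(j)$, then $a_j(\bu)\geq1-t>0$. At most $d-1$ other coefficients $a_l(\bu)$ are nonzero, and each is at most $t$. So~\eqref{eq:interpolation} also gives
\[
|f(\bu)|\geq(1-t)M-(d-1)tM=(1-dt)M.
\]
This applies to at least $k$ entries of $f(U)$, whence $\|f(U)\|\geq\sqrt k\,(1-dt)M$.
\end{proof}

Applying the lemma to the error of the estimate gives a tail bound.

\begin{proposition}\label{prop:tail}
Under the assumptions of Lemma~\ref{lem:max}, $\hat P_m$ is unique for every $\by$, and for $0<\eta<1$
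\[
\mathbb P\left(d_H(\hat P_m,P)\geq\frac{2d\,c^\Delta R}{1-dt}\sqrt{\frac{2n\gamma\log(2n/\eta)}{k}}\right)\leq\eta.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:max}, $A_U\bh=\mathbf 0$ forces $f_{\bh}=0$. So $\rank A_U=n$, and $\hat P_m$ is unique by Theorem~\ref{thm:qp}.

Let $f=h_{\hat P_m}-h_P$ and $\beps=(\varepsilon^{(i)})_{i=1}^m$. Fix an orthonormal basis $\bq_1,\ldots,\bq_n$ of the column space of $A_U$, and set $Z_l=\langle\bq_l,\beps\rangle$. Since $\hat P_m$ fits the data at least as well as $P$, we have $\|f(U)-\beps\|^2\leq\|\beps\|^2$. As $f(U)$ lies in the column space, expanding the square gives
\[
\|f(U)\|^2\leq2\langle f(U),\beps\rangle=2\sum_{l=1}^n\langle f(U),\bq_l\rangle Z_l\leq2\sqrt n\,\|f(U)\|\max_l|Z_l|.
\]
Hence, by Lemma~\ref{lem:max},
\[
d_H(\hat P_m,P)=\max_{\Sph}|f|\leq\frac{2d\,c^\Delta R}{1-dt}\sqrt{\frac nk}\,\max_l|Z_l|.
\]
The $\bq_l$ are non-random unit vectors, so each $Z_l$ is a centered Gaussian variable of variance at most $\gamma$. Therefore $\mathbb P(\max_l|Z_l|\geq s)\leq2n\,e^{-s^2/(2\gamma)}$ for $s>0$. Take $s=\sqrt{2\gamma\log(2n/\eta)}$.
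\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Since $t<1/2$, the $n$ sets $C_t(j)$ are disjoint, so $n\rho\leq1$. Together with $n\geq d+1\geq2\sqrt d$, this gives
\begin{equation}\label{eq:margin}
1-dt\geq1-2.5n^2t\geq n\delta\geq2\sqrt d\,\delta>0.
\end{equation}
Thus Proposition~\ref{prop:tail} applies with $k=m\delta$ for every $m\geq N$. It shows that $\hat P_m$ is unique and, by~\eqref{eq:margin}, that
\begin{equation}\label{eq:short}
\mathbb P\left(d_H(\hat P_m,P)\geq\frac{\sqrt n\,c^\Delta R}{\delta^{3/2}}\sqrt{\frac{2d\gamma\log(2n/\eta)}{m}}\right)\leq\eta.
\end{equation}
With $\eta=m^{-2}$, the Borel--Cantelli lemma gives $d_H(\hat P_m,P)=O(\sqrt{\log m/m})$ almost surely, which proves convergence.

It remains to compare constants. From $n\rho\leq1$ we get
\[
\lambda\geq(c^\Delta)^2\big(1-(n-1)\rho\big)\geq(c^\Delta)^2/n.
\]
As $c^\Delta R\geq1$, it follows that
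\begin{equation}\label{eq:compare}
\frac{n(c^\Delta)^2\sqrt\lambda}{\kappa}\geq\frac{\sqrt n\,(c^\Delta R)^3}{\delta^{3/2}}\geq\frac{\sqrt n\,c^\Delta R}{\delta^{3/2}}.
\end{equation}
So~\eqref{eq:short} implies~\eqref{eq:rate}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Proposition~\ref{prop:tail} is stronger than Theorem~\ref{thm:convergence} in two respects. First, keeping the bound $1-dt\geq n\delta$ in~\eqref{eq:margin} and the first inequality in~\eqref{eq:compare} shows that the error threshold in~\eqref{eq:rate} can be divided by $n(c^\Delta R)^2/(2\sqrt d)$.

Second, the proportion of directions in $C_t(j)$ need not exceed $2.5nt$. Any positive proportion suffices for convergence, provided that $t<1/d$. This covers independent uniformly distributed directions, which were not expected in~\cite{DJ} to satisfy the hypothesis of Theorem~\ref{thm:convergence}. Indeed, for $t=1/(2d)$ each $C_t(j)$ is a neighborhood of $\bw_j$, so it almost surely receives a positive limiting proportion of the directions. If the noise is independent of the directions, we may condition on them. Proposition~\ref{prop:tail} and the Borel--Cantelli lemma then give $d_H(\hat P_m,P)=O(\sqrt{\log m/m})$ almost surely.

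Finally, the distribution of the noise enters only through the tail bound for $Z_l$. All statements therefore remain valid for independent errors satisfying $\mathbb E\exp(x\varepsilon^{(i)})\leq\exp(\gamma x^2/2)$ for all $x\in\R$.

\end{document}
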